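\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newcommand\bC{{\mathbb C}}
\newcommand\bG{{\mathbb G}}
\newcommand\bH{{\mathbb H}}
\newcommand\bK{{\mathbb K}}
\newcommand\bL{{\mathbb L}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cH{{\mathcal H}}
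\newcommand\cK{{\mathcal K}}
\newcommand\cR{{\mathcal R}}
\newcommand\cT{{\mathcal T}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fn{{\mathfrak n}}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\ip[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Nor}{Nor}

\title{Continuity of quantum modular functions\\ and transfinite central series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Chirvasitu showed that dividing a locally compact quantum group $\bG$ by a central subgroup leaves its modular element unchanged, and that for a general closed normal subgroup the change is recorded by a relative modular element. We extend the first result from central to hypercentral subgroups, with central series of any ordinal length, and the second to a continuous invariant on the space of all quotients of $\bG$.

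  Both extensions rest on a quantum version of Bourbaki's theorem on Chabauty spaces. The quotients of $\bG$, and dually its closed quantum subgroups, form a compact Hausdorff space, on which modular elements, modular automorphism groups and scaling constants vary continuously. In particular, unimodularity passes to limits. No countability, regularity or amenability assumption is made.
\end{abstract}

\section*{Introduction}

A locally compact group is unimodular as soon as it contains a dense increasing union of unimodular closed subgroups. Behind this lies a theorem of Bourbaki \cite[Ch.~VIII, \S 5]{bour}: the closed subgroups form a compact space, the {\it Chabauty space}, on which suitably normalized Haar measures vary continuously. Since dividing by a central subgroup does not alter the modular function, one can then run a transfinite induction along a central series of any length. Our aim is to do the same for the locally compact quantum groups of Kustermans and Vaes \cite{kv1,kv2}.

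The successor step of the induction is due to Chirvasitu \cite{chi}. For a closed normal quantum subgroup $\bH\trianglelefteq\bG$, he proves the following.
\begin{itemize}
\item The modular elements $\delta_{\bG}$ and $\delta_{\bG/\bH}$ commute strongly. Their ratio is a group-like element $\delta_{\bG\triangleright\bH}$, called the {\it relative modular element}.
\item That ratio is $1$ exactly when the two canonical operator-valued weights $\cT_l,\cT_r$ from $L^\infty(\bG)$ to $L^\infty(\bG/\bH)$ agree. One then says that $\bG$ acts {\it measure-preservingly} on $\bH$.
\item This is always the case if $\bH$ is central.
\end{itemize}
These results reach central series of finite length. The obstacle at a limit ordinal is that the Haar weights of the successive quotients are not restrictions of one another. Classically one compares them on compactly supported functions, and that argument has no evident quantum counterpart. We remove the obstacle and obtain (Theorem~\ref{th:series} and Corollary~\ref{cor:hyper}):

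\begin{theoremN}
  Let $\bH\trianglelefteq\bG$ be hypercentral, i.e.\ the last term of a transfinite ascending central series of closed normal quantum subgroups of $\bG$. Then $\bG$ and $\bG/\bH$ have the same modular element and the same scaling constant, and $\bG$ acts measure-preservingly on $\bH$.

  In particular, hypercentral locally compact quantum groups are unimodular.
\end{theoremN}

The same method handles descending series, and allows compact factors alongside the central ones. Its natural setting is larger than that of normal subgroups:
\begin{itemize}
\item A {\it quotient} of $\bG$ is a von Neumann subalgebra $N\subseteq L^\infty(\bG)$ which is a locally compact quantum group under the restricted comultiplication \cite{bv}. It need not be of the form $L^\infty(\bG/\bH)$.
\item We give the set $\Quot(\bG)$ of quotients the Effros--Mar\'echal topology \cite{hw}.
\item The set $\Sub(\bG)$ of closed quantum subgroups is $\Quot(\wh\bG)$, so it is topologized as well. For classical $\bG$ it is the Chabauty space.
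\end{itemize}
Our central result combines Theorems~\ref{th:cpt} and~\ref{th:cont} and Corollary~\ref{cor:closed}.

\begin{theoremN}
  For every locally compact quantum group $\bG$ the spaces $\Quot(\bG)$ and $\Sub(\bG)$ are compact Hausdorff. The modular element $\delta_N$, the modular group $\sigma^N$ of the left Haar weight and the scaling constant $\nu_N$ depend continuously on $N\in\Quot(\bG)$.

  The unimodular quotients, and the unimodular closed quantum subgroups, form closed subsets.
\end{theoremN}

With this in hand, the general theorem of \cite{chi} takes the following stronger form (Proposition~\ref{pr:nor} and Theorem~\ref{th:rel}).

\begin{theoremN}
  Every quotient $N$ of $\bG$ has a group-like relative modular element $\delta_{\bG}\delta_N^{-1}$, and it depends continuously on $N$.

  The closed normal quantum subgroups form a compact subspace of $\Sub(\bG)$ on which $\bH\mapsto\delta_{\bG\triangleright\bH}$ is continuous. Those on which $\bG$ acts measure-preservingly form a closed subset.
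\end{theoremN}

As for earlier work, modular elements of a fixed subgroup are compared with that of the ambient quantum group in \cite{bcv,chi}, and more recently in \cite{ghn}. Our statements about one quotient at a time are routine variations on \cite{chi}. The new content is compactness, continuity and their consequences. Haagerup and Winsl{\o}w \cite{hw} studied the continuity of modular theory in the Effros--Mar\'echal topology; see \cite{afj} for a recent comparison of that topology with the Chabauty topology of a discrete group. Continuity results of that type, like Araki's martingale theorems \cite{ara2}, compare restrictions of a given state, so they do not apply directly to Haar weights.

Our approach is to apply such a martingale theorem to Vaes's dual weights \cite{vaes} on the crossed products $\bG\ltimes N$. The outcome is that, when $N_j\to N$, the cocycles $(D\omega|_{N_j}:D\varphi_{N_j})_t$ of a normal state $\omega$ differ from their expected limit by elements that asymptotically commute with $L^\infty(\wh\bG)$. A compactness property of the multiplicative unitary (Lemma~\ref{le:smooth}) then forces those elements to be asymptotically scalar.

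\section{Preliminaries}\label{se:prel}

Our references are \cite{tak} for modular theory and \cite{kv1,kv2} for quantum groups. We write $\omega_{\xi,\eta}=\ip{\xi}{\cdot\,\eta}$, with inner products linear on the right. For operators, `weak' means $\sigma$-weak. Cores of GNS maps are taken in the $\sigma$-strong$^*$--norm sense.

Fix a locally compact quantum group $\bG$. Put $M=L^\infty(\bG)$ and $\wh M=L^\infty(\wh\bG)$, both acting on $\cH=L^2(\bG)$. Hats mark the objects attached to $\wh\bG$. We use the following standard facts.
\begin{itemize}
\item There are multiplicative unitaries $W\in M\otimes\wh M$ and $V\in\wh M'\otimes M$ with
  \[ \Delta(x)=W^*(1\otimes x)W=V(x\otimes 1)V^*. \]
  The slices $(\mu\otimes\id)(W)$, $\mu\in M_*$, are weakly dense in $\wh M$.
\item $M\cap\wh M'=\bC$, and only scalars satisfy $\Delta(x)=1\otimes x$ or $\Delta(x)=x\otimes 1$.
\item The antipode is $S=R\tau_{-i/2}$, with $\tau_t=\Ad\wh\nabla^{it}$ and $R(x)=\wh Jx^*\wh J$. For normal $\mu$ it sends $(\mu\otimes\id)(V)$ to $(\mu\otimes\id)(V^*)$.
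\item The Haar weights $\varphi$ and $\psi=\varphi R$ have modular groups $\sigma$ and $\sigma'_t=R\sigma_{-t}R$. The modular element $\delta$ and the scaling constant $\nu$ satisfy
  \begin{equation}\label{eq:delta}
    (D\psi:D\varphi)_t=\nu^{it^2/2}\delta^{it},\qquad \sigma_s(\delta^{it})=\nu^{ist}\delta^{it},\qquad \varphi\tau_t=\nu^{-t}\varphi .
  \end{equation}
  Each $\delta^{it}$ is group-like and fixed by $\tau$, and $\wh\nu=\nu^{-1}$.
\item The groups $\sigma$, $\sigma'$ and $\tau$ commute with one another, and
  \begin{equation}\label{eq:comm}
    \Delta\sigma_t=(\tau_t\otimes\sigma_t)\Delta,\quad
    \Delta\sigma'_t=(\sigma'_t\otimes\tau_{-t})\Delta,\quad
    \Delta\tau_t=(\tau_t\otimes\tau_t)\Delta=(\sigma_t\otimes\sigma'_{-t})\Delta .
  \end{equation}
\end{itemize}

\subsection{Quotients and subgroups}

Let $\Quot(\bG)$ be the set of {\it Baaj--Vaes subalgebras} of $M$: the von Neumann subalgebras $N$ that are preserved by $R$ and $\tau$ and satisfy $\Delta(N)\subseteq N\otimes N$. By \cite[Proposition 10.5]{bv} these are precisely the subalgebras which are locally compact quantum groups under $\Delta$. Their scaling groups and unitary antipodes are the restrictions of $\tau$ and $R$. Their remaining structure is in general not inherited from $M$, and we denote it by $\varphi_N$, $\psi_N$, $\sigma^N$, $\delta_N$, $\nu_N$. For a net $(N_j)$ we abbreviate these to $\varphi_j$, $\psi_j$, $\sigma^j$, $\delta_j$, $\nu_j$.

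Closed quantum subgroups are understood in the sense of Vaes, so $\bH\mapsto L^\infty(\wh\bH)$ identifies $\Sub(\bG)$ with $\Quot(\wh\bG)$. The subgroup with $L^\infty(\wh\bH)=P$ is {\it normal} when
\begin{equation}\label{eq:normal}
  \wh W(P\otimes 1)\wh W^*\subseteq P\otimes B(\cH),\qquad \wh W=\Sigma W^*\Sigma .
\end{equation}
In that case $L^\infty(\bG/\bH)=L^\infty(\bH\backslash\bG)=M\cap P'$ belongs to $\Quot(\bG)$ \cite[Definition 2.10 and Theorem 2.11]{vv}. Central subgroups \cite{kss} are normal. We write $\Nor(\bG)$ for the set of closed normal quantum subgroups. Not all quotients come from $\Nor(\bG)$: if $\bG$ is the dual of a classical group $\Gamma$, then every closed subgroup of $\Gamma$ gives a quotient, but only the normal ones arise this way.

If $N\subseteq M$ is a von Neumann subalgebra with $\Delta(N)\subseteq M\otimes N$, then \cite[Theorem 2.7]{vaes}, applied to the action $\Delta|_N$, gives
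\begin{equation}\label{eq:coideal}
  x\in M,\quad \Delta(x)\in M\otimes N\quad\Longrightarrow\quad x\in N .
\end{equation}
The same holds with the tensor legs reversed.

\subsection{Weights}

We will need weights that are not faithful. Let $\Phi$ be a normal semifinite weight on a von Neumann algebra $A$, with support $p$ and GNS map $\Lambda$ defined on $\fn_\Phi$. Then $\Phi$ is weakly lower semicontinuous, the graph of $\Lambda$ is closed in the product of the weak topologies, and $\Lambda(xp)=\Lambda(x)$. By the modular objects of $\Phi$ we mean those of its restriction to $pAp$, which is normal, semifinite and faithful (n.s.f.). Write $S_\Phi$ for the closure of $\Lambda(x)\mapsto\Lambda(x^*)$ on that corner.

\begin{lemma}\label{le:core}
  If the subspace $\cD$ is a core for the restriction of $\Lambda$ to $\fn_\Phi\cap Ap$, then the vectors $\Lambda(z^*w)$ with $z,w\in\cD$ span a core for $S_\Phi$.
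\end{lemma}
\begin{proof}
  This holds for $\cD=\fn_\Phi\cap Ap$, because products in a left Hilbert algebra span a core. The pair $(\Lambda(z^*w),\Lambda(w^*z))=(z^*\Lambda(w),w^*\Lambda(z))$ is separately continuous in $z$ and $w$ for the graph topology of $\Lambda$. So we can approximate one variable at a time.
\end{proof}

Suppose $\omega$ is a normal state with support $p$ and $\varphi$ is an n.s.f.\ weight. Add to $\omega$ a normal semifinite weight with support $1-p$, obtaining an n.s.f.\ weight $\theta$ with $p$ in its centralizer. We call $\theta$ a {\it completion} of $\omega$. The cocycle $(D\omega:D\varphi)_t=p\,(D\theta:D\varphi)_t$ is a partial isometry with final projection $p$ and initial projection $\sigma^\varphi_t(p)$. The next estimate goes back to Araki \cite{ara1}.

\begin{lemma}\label{le:araki}
  If normal states satisfy $e^{-\varepsilon}\omega\le\omega'\le e^{\varepsilon}\omega$ and $p$ is their common support, then $\|(D\omega':D\omega)_t-p\|\le\varepsilon|t|$.
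\end{lemma}
\begin{proof}
  We may assume $p=1$. By \cite[Theorem VIII.3.17]{tak}, used once for each inequality, $w(t)=(D\omega':D\omega)_t$ has a bounded analytic extension to the strip $|\mathrm{Im}\,z|\le 1/2$, of norm at most $e^{\varepsilon/2}$ on the boundary. The three lines theorem gives $\|w(z)\|\le e^{\varepsilon|\mathrm{Im}\,z|}$. Now $w'(0)=ih$ with $h$ self-adjoint, and $w(iy)=1-yh+O(y^2)$ for real $y$ of either sign. So $\|h\|\le\varepsilon$. Finally, the cocycle identity gives $w'(t)=w(t)\sigma^\omega_t(ih)$.
\end{proof}

\subsection{Crossed products}\label{ss:cross}

For $N\in\Quot(\bG)$ put $\wt N=(N\cup\wh M)''\subseteq B(\cH)$. The map $X\mapsto V(X\otimes1)V^*$ identifies $\wt N$ with the crossed product $\bG\ltimes N=(\Delta(N)\cup\wh M\otimes 1)''$ of the action $\Delta|_N$. We quote four facts.
\begin{enumerate}[(C1)]
\item $\wt N=\{X\in\wt M\mid V(X\otimes 1)V^*\in B(\cH)\otimes N\}$. Indeed, $\bG\ltimes N$ is the fixed-point algebra of the bidual action on $B(\cH)\otimes N$ \cite[Theorems 2.6 and 2.7]{vaes}, and that action is the restriction of the one on $B(\cH)\otimes M$.
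\item Integrating the dual action gives an n.s.f.\ operator-valued weight $T$ from $\wt M$ to $M$. It restricts to the analogous n.s.f.\ operator-valued weight from $\wt N$ to $N$, and
  \[ T(x^*a^*ax)=\wh\varphi(a^*a)\,x^*x\qquad(a\in\fn_{\wh\varphi},\ x\in M). \]
  See \cite[Definition 3.1 and the proof of Lemma 3.2]{vaes}.
\item Let $\theta$ be an n.s.f.\ weight on $N$. The dual weight $\wt\theta=\theta\circ T$ on $\wt N$ has GNS space $\cH\otimes L^2(N,\theta)$, on which $x\in N$ acts as $\Delta(x)$ and $a\in\wh M$ as $a\otimes 1$. The products $ax$ with $a\in\fn_{\wh\varphi}$ and $x\in\fn_\theta$ span a core for the GNS map, which sends $ax$ to $\wh\Lambda(a)\otimes\Lambda_\theta(x)$ \cite[Definition 3.4 and Proposition 3.10]{vaes}.
\item $\sigma^{\wt\theta}_t|_N=\sigma^\theta_t$, and $(D\wt\theta_1:D\wt\theta_2)_t=(D\theta_1:D\theta_2)_t$ \cite[I, Theorem 4.7]{haag}.
\end{enumerate}
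We write $\wt\sigma^N$ for the modular group of the dual weight of $\varphi_N$.

\subsection{Limits of subalgebras}

Let $(A_j)$ be a net of von Neumann subalgebras of a von Neumann algebra $B$. Say that $x\in\liminf A_j$ if, for some constant $C$, every strong$^*$ neighborhood of $x$ meets the ball of radius $C$ in $A_j$ for all large $j$. This defines a von Neumann algebra, and one can always take $C=\|x\|$ \cite[\S 2]{hw}. We write $A_j\to A$ if
\begin{itemize}
\item $A\subseteq\liminf A_j$, and
\item whenever $x_j\in A_j$ is bounded along a subnet, its weak cluster points along that subnet lie in $A$.
\end{itemize}
By \cite[Theorem 2.8]{hw} this is convergence in the {\it Effros--Mar\'echal topology}, the weakest one in which all the functions $A\mapsto\|\mu|_A\|$, $\mu\in B_*$, are continuous. That topology is Hausdorff. Increasing nets converge to the algebra they generate, and decreasing nets to their intersection. Moreover, $A_j\to A$ implies $A_j'\to A'$ \cite[Theorem 3.5]{hw}.

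To prove a convergence statement it is enough to verify it along some subnet of any given subnet, so we pass to subnets freely. In this way we may assume that any given family of bounded nets converges weakly. We may also assume that a given $x\in\liminf A_j$ has {\it approximants}: a bounded net $x_j\in A_j$ converging strongly$^*$ to $x$.

\section{Quantum Chabauty spaces}\label{se:chab}

The space of all von Neumann subalgebras of $M$ is usually not compact. The quotients behave better.

\begin{theorem}\label{th:cpt}
  The spaces $\Quot(\bG)$ and $\Sub(\bG)=\Quot(\wh\bG)$ are compact in the Effros--Mar\'echal topology.
\end{theorem}

\begin{remark}
  For a classical group $\Gamma$, the elements of $\Sub(\Gamma)$ are the algebras $L(H)\subseteq L(\Gamma)$ of the closed subgroups $H$ \cite{tt}, and our topology is Chabauty's. To see this, suppose $H_j\to H$ in the Chabauty topology and $L(H_j)\to L(K)$. Each $h\in H$ is, along a subnet, a limit of elements $h_j\in H_j$, so $H\le K$. If $g\notin H$, take a function in the Fourier algebra that equals $1$ at $g$ and has compact support disjoint from $H$. It annihilates $L(H_j)$ for large $j$, and hence $L(K)$, so $g\notin K$. Thus $H\mapsto L(H)$ is a continuous bijection of compact Hausdorff spaces.
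\end{remark}

The proof uses the fact that convolution turns weak convergence into strong convergence, provided the scaling group is kept under control. Call a bounded net $(x_j)$ in $M$ {\it equicontinuous} if $\sup_j\|\tau_s(x_j)-x_j\|\to0$ as $s\to 0$. The partial transposition in the next proof is the one underlying Woronowicz's notion of manageability \cite{wor}.

\begin{lemma}\label{le:smooth}
  If an equicontinuous net $(x_j)$ converges weakly to $x$, then for every $\mu\in M_*$
  \[ (\mu\otimes\id)\Delta(x_j)\to(\mu\otimes\id)\Delta(x)\quad\text{strongly}^*. \]
\end{lemma}
\begin{proof}
  The net $x_j-x$ and its adjoint are equicontinuous. So it suffices to take $x=0$ and $\mu=\omega_{\xi,\xi'}$, and to show that $y_j=(\mu\otimes\id)\Delta(x_j)$ satisfies $y_j\eta\to0$ for each $\eta\in\cH$.

  By \eqref{eq:comm} we have $\tau_s(y_j)=(\mu\tau_{-s}\otimes\id)\Delta(\tau_s(x_j))$, so $(y_j)$ is equicontinuous. Therefore $\sup_j\|\wh\nabla^{is}y_j\eta-y_j\eta\|\to0$ as $s\to0$. Averaging over small $s$, we approximate $y_j\eta$ uniformly in $j$ by $g(\log\wh\nabla)y_j\eta$ with $g\in C_0(\bR)$. It is thus enough to prove that $ey_j\eta\to0$ for each spectral projection $e=1_{[1/n,n]}(\wh\nabla)$.

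  Write $V_{\xi,\beta}=(\omega_{\xi,\beta}\otimes\id)(V)$. We have
  \[ y_j\eta=(\langle\xi|\otimes1)\,V(x_j\otimes1)\,V^*(\xi'\otimes\eta). \]
  Approximate $V^*(\xi'\otimes\eta)$ by finite sums of vectors $\beta\otimes\eta'$ with $\eta'\in D(\wh\nabla^{1/2})$. This reduces the claim to $eV_{\xi,\beta_j}\eta'\to0$, where $\beta_j=x_j\beta$ is bounded and weakly null. Since $S(V_{\xi,\beta_j})=V_{\beta_j,\xi}^*$, we have $\tau_{-i/2}(V_{\xi,\beta_j})=\wh JV_{\beta_j,\xi}\wh J$. Hence
  \[ eV_{\xi,\beta_j}\eta'=(e\wh\nabla^{-1/2})\,\wh J\,(\langle\beta_j|\otimes1)\,V(\xi\otimes\wh J\wh\nabla^{1/2}\eta'). \]
  The operator $e\wh\nabla^{-1/2}$ is bounded, and $(\langle\beta_j|\otimes1)\Xi\to0$ in norm for any fixed $\Xi\in\cH\otimes\cH$. So the right-hand side tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cpt}]
  We show that every universal net $(N_j)$ in $\Quot(\bG)$ converges. Put $N=\liminf N_j$. This algebra is invariant under $R$ and $\tau$.

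  Let $x$ be the weak limit of a bounded net $x_k\in N_{j(k)}$ along a subnet. For $f\in L^1(\bR)$ write $\tau_f=\int f(s)\tau_s\,ds$. The net $\tau_f(x_k)$ is equicontinuous and converges weakly to $\tau_f(x)$. By Lemma~\ref{le:smooth}, $y=(\mu\otimes\id)\Delta(\tau_f(x))$ is the strong$^*$ limit of a bounded net $y_k\in N_{j(k)}$. So every strong$^*$ neighborhood of $y$ meets a ball of fixed radius in $N_j$ frequently, and hence eventually, by universality. Thus $y\in N$. Letting $f$ run through an approximate identity and varying $\mu$, we get $\Delta(x)\in M\otimes N$.

  This applies in particular to all $x\in N$, so $\Delta(N)\subseteq M\otimes N$. Applying $R$ gives $\Delta(N)\subseteq N\otimes M$ as well, so $N\in\Quot(\bG)$. For a general $x$ as above, \eqref{eq:coideal} now gives $x\in N$. Hence $N_j\to N$.
\end{proof}

A normal subgroup can be regarded as a point of either space. The two points of view are compatible.

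\begin{proposition}\label{pr:nor}
  The set $\Nor(\bG)$ is closed in $\Sub(\bG)$, and $\bH\mapsto L^\infty(\bG/\bH)$ is a continuous map $\Nor(\bG)\to\Quot(\bG)$.
\end{proposition}
\begin{proof}
  Let $\bH_j$ be normal, with $P_j=L^\infty(\wh{\bH}_j)\to P$. If $y\in P$ has approximants $y_j$, then the slices $(\id\otimes\mu)(\wh W(y_j\otimes1)\wh W^*)\in P_j$ converge weakly to the corresponding slice for $y$. So $P$ satisfies \eqref{eq:normal}.

  By Theorem~\ref{th:cpt} we may assume that $M\cap P_j'\to N$ in $\Quot(\bG)$, and we must show that $N=M\cap P'$. Elements of $N$ and $P$ have commuting approximants, so $N\subseteq M\cap P'$. Conversely, let $x\in M\cap P'$. Since $P_j'\to P'$, it has approximants $X_j\in P_j'$. For $y\in P_j$, the operator $W(y\otimes1)W^*$ is the flip of $\wh\Delta(y)$. It lies in $P_j\otimes P_j$, and so commutes with $1\otimes X_j$. Therefore
  \[ (\id\otimes\mu)\big(W^*(1\otimes X_j)W\big)\in M\cap P_j'\qquad(\mu\in B(\cH)_*). \]
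  In the limit we get $\Delta(x)\in N\otimes M$, so $x\in N$ by the reversed form of \eqref{eq:coideal}.
\end{proof}

\section{Continuity of modular data}\label{se:cont}

This section is devoted to the following result.

\begin{theorem}\label{th:cont}
  Let $N_j\to N$ in $\Quot(\bG)$ and $t_j\to t$ in $\bR$. Then
  \begin{enumerate}[(1)]
  \item $\nu_j\to\nu_N$;
  \item $\sigma^j_{t_j}(x_j)\to\sigma^N_t(x)$ strongly$^*$, for every bounded net $x_j\in N_j$ converging strongly$^*$ to $x\in N$;
  \item $\delta_j^{it_j}\to\delta_N^{it}$ strongly$^*$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  For a closed subgroup $H$ of a classical group, $\sigma^{L(H)}_t$ multiplies $\lambda_h$ by an imaginary power of the modular function of $H$ at $h$. So (2) contains the classical continuity of modular functions on the Chabauty space.

  Even in simple cases the Haar weights involved are mutually incompatible. The algebras $L^\infty(\bR/2^{-n}\bZ)\subset L^\infty(\bR)$ decrease to $\bC$, and Lebesgue measure is infinite on all their nonzero positive elements.
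\end{remark}

We record some consequences before giving the proof.

\begin{corollary}\label{cor:closed}
  \begin{enumerate}[(1)]
  \item The unimodular quotients form a closed subset of $\Quot(\bG)$, and the unimodular closed quantum subgroups form a closed subset of $\Sub(\bG)$.
  \item In particular, $\bG$ is unimodular if $M$ is generated by an upward directed family of unimodular quotients. It is also unimodular if $\wh M$ is generated by the algebras $L^\infty(\wh\bH)$ of an upward directed family of unimodular closed quantum subgroups.
  \item The scaling constants of the quotients of $\bG$ form a compact subset of $(0,\infty)$, and so do those of its closed quantum subgroups.
  \end{enumerate}
\end{corollary}
\begin{proof}
  For quotients, (1) follows from Theorem~\ref{th:cont}(3). For subgroups, recall from \cite[\S 8]{kv1} that in any locally compact quantum group $\wh\sigma_t\wh\tau_{-t}$ sends $(\mu\otimes\id)(W)$ to $(\mu(\delta^{-it}\,\cdot\,)\otimes\id)(W)$. So $\bH$ is unimodular exactly when the modular group of $\wh\bH$ equals its scaling group, which is the restriction of $\wh\tau$. This condition is closed by Theorem~\ref{th:cont}(2), applied to $\wh\bG$.

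  Part (2) follows because increasing nets converge. Part (3) follows from Theorems~\ref{th:cpt} and~\ref{th:cont}(1), together with $\nu_{\bH}=\nu_{\wh\bH}^{-1}$.
\end{proof}

The first ingredient of the proof is a martingale theorem in the spirit of \cite{ara2,hw}. We need it for weights that are neither finite nor faithful, so we give the argument, using the real subspaces of Rieffel and Van Daele \cite{rvd}.

\begin{lemma}\label{le:mart}
  Let $\Phi$ be a normal weight on a von Neumann algebra $B$, with GNS map $\Lambda:\fn_\Phi\to\cK$. Let $A_j\to A$ be subalgebras on which $\Phi$ is semifinite. Denote the supports of these restrictions by $p_j$ and $p$, and their modular groups by $\rho^j$ and $\rho$.

  Assume that the restriction of $\Lambda$ to $\fn_\Phi\cap Ap$ has a core $\cD$ with the following property: after passing to a subnet of any given subnet, each $z\in\cD$ has approximants $z_j\in A_j\cap\fn_\Phi$ with $\Lambda(z_j)\to\Lambda(z)$.

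  If $t_j\to t$ and $X_j\in A_j$ are approximants of $X\in A$, then
  \[ p\,\rho^j_{t_j}(p_jX_jp_j)\,p\to\rho_t(pXp)\quad\text{weakly}. \]
\end{lemma}
\begin{proof}
  Let $\cK_A\subseteq p\cK$ be the closure of $\Lambda(\fn_\Phi\cap pAp)$, and let $\nabla$ be the modular operator of $\Phi|_A$, acting on $\cK_A$. Let $\cR\subseteq\cK_A$ be the closure of the image of the self-adjoint part of $\fn_\Phi\cap pAp$. Write $Q$ for the real-linear projection of $\cK$ onto $\cR$, orthogonal for $\mathrm{Re}\,\ip{\cdot}{\cdot}$. Define $\cK_j$, $\nabla_j$, $\cR_j$ and $Q_j$ in the same way from $A_j$.

  A weak cluster point $e$ of $(1-p_j)$ lies in $A_+$ and has $\Phi(e)=0$, so $pep=0$. Hence
  \begin{equation}\label{eq:supp}
    p_j\zeta\to\zeta\qquad(\zeta\in p\cK).
  \end{equation}

  {\bf Step 1: $Q_j\zeta\to\zeta$ for $\zeta\in\cR$.} By Lemma~\ref{le:core}, the vectors $\Lambda(z^*w+w^*z)$ with $z,w\in\cD$ span a dense real subspace of $\cR$. By \eqref{eq:supp}, such a vector is the limit of
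  \[ p_j\big(z_j^*\Lambda(w_j)+w_j^*\Lambda(z_j)\big)=\Lambda\big(p_j(z_j^*w_j+w_j^*z_j)p_j\big)\in\cR_j . \]

  {\bf Step 2: $Q_j\zeta\to0$ if $\zeta\in p\cK$ and $Q\zeta=0$.} We must show that $\mathrm{Re}\,\ip{\zeta}{\Lambda(x_j)}\to0$ whenever $x_j\in A_j$ is self-adjoint with $\Phi(x_j^2)\le1$. The $x_j$ need not be uniformly bounded, so we truncate them. For an integer $n\ge1$ put $e_{j,n}=1_{(n,\infty)}(|x_j|)$. Along a subnet, for every $n$,
  \[ e_{j,n}\to e_n\in A\quad\text{and}\quad(1-e_{j,n})x_j\to y_n\in A\quad\text{weakly}. \]
  The vectors $\Lambda((1-e_{j,n})x_j)$ have norm at most $1$. So $y_n=y_n^*\in\fn_\Phi$, and they converge weakly to $\Lambda(y_n)$. Moreover
  \[ \mathrm{Re}\,\ip{\zeta}{\Lambda(y_n)}=\mathrm{Re}\,\ip{\zeta}{\Lambda(py_np)}=0 . \]
  The remaining part satisfies $|\ip{\zeta}{\Lambda(e_{j,n}x_j)}|\le\|e_{j,n}\zeta\|$. Therefore
  \[ \limsup_j|\mathrm{Re}\,\ip{\zeta}{\Lambda(x_j)}|\le\ip{\zeta}{e_n\zeta}^{1/2}. \]
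  Now $\Phi(e_{j,n})\le n^{-2}$, so $\Phi(e_n)\le n^{-2}$. The $e_n$ therefore decrease to some $e\in A_+$ with $\Phi(e)=0$, so that $pep=0$. Hence $\ip{\zeta}{e_n\zeta}\to0$.

  {\bf Step 3: modular operators.} By Steps 1 and 2, $Q_j\to Q$ strongly on $p\cK$. The operator $r=Q+iQi^{-1}$ is complex linear. It equals $2(1+\nabla)^{-1}$ on $\cK_A$ and vanishes on $\cK_A^\perp$ \cite{rvd}. Define $r_j$ likewise. Then $r_j\to r$ strongly on the $r$-invariant subspace $p\cK$. By polynomial approximation, $g(r_j)\to g(r)$ strongly on $p\cK$ for all $g\in C[0,2]$.

  Put $h_t(s)=((2-s)/s)^{it}$ for $0<s<2$, and $h_t(0)=h_t(2)=0$. Then $h_t(r_j)=\nabla_j^{it}E_j$, where $E_j$ is the projection onto $\cK_j$. For $g\in C_c(0,2)$ we have $h_{-t_j}g\to h_{-t}g$ uniformly. So
  \[ h_{-t_j}(r_j)g(r)\zeta\to h_{-t}(r)g(r)\zeta\qquad(\zeta\in p\cK). \]
  The vectors $g(r)\zeta$ are dense in $\cK_A$. Hence $\nabla_j^{-it_j}E_j\zeta\to\nabla^{-it}\zeta$ for all $\zeta\in\cK_A$. Taking $t_j=t=0$ gives $E_j\zeta\to\zeta$ as well.

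  {\bf Step 4: conclusion.} Put $Y_j=\rho^j_{t_j}(p_jX_jp_j)$. For $\zeta,\zeta'\in\cK_A$, Step 3 gives
  \[ \ip{E_j\zeta'}{Y_jE_j\zeta}=\ip{\nabla_j^{-it_j}E_j\zeta'}{X_j\nabla_j^{-it_j}E_j\zeta}\to\ip{\zeta'}{\rho_t(pXp)\zeta}. \]
  Any weak cluster point $Y$ of $(Y_j)$ lies in $A$, and $pAp$ acts faithfully on $\cK_A$. So $pYp=\rho_t(pXp)$.
\end{proof}

The second ingredient says that on $\wh M$ the group $\wt\sigma^N$ does not depend on $N$. It reflects the invariance of $\varphi_N$; compare the treatment of invariant weights in \cite{vaes,bv}.

\begin{lemma}\label{le:dual}
  For all $N\in\Quot(\bG)$ and $a\in\wh M$ we have $\wt\sigma^N_t(a)=\wh\sigma_t(a)$.
\end{lemma}
\begin{proof}
  In this proof $\Lambda$, $J$, $\nabla$ and $\sigma$ refer to $\varphi_N$, and $\cT$ is its Tomita algebra. Let $U$ be the multiplicative unitary $W_N$ of $N$, with its first leg represented on $\cH$. Then
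  \[ U\Delta(x)=(1\otimes x)U,\qquad(\wh J\otimes J)U=U^*(\wh J\otimes J),\qquad(\mu\otimes\id)(U^*)\Lambda(x)=\Lambda\big((\mu\otimes\id)\Delta(x)\big) \]
  by \cite[\S 1]{kv2}. The second identity uses that $\wh J$ implements the unitary antipode $R|_N$. The third one gives
  \begin{equation}\label{eq:U}
    \Delta(x)(\eta\otimes\Lambda(y))=\big(1\otimes J\sigma_{-i/2}(y^*)J\big)U^*(\eta\otimes\Lambda(x))\qquad(x,y\in\cT,\ \eta\in\cH).
  \end{equation}

  The algebra $\cT$ is a core for $\Lambda$. So by (C3) and Lemma~\ref{le:core}, the vectors
  \[ \zeta=\Delta(x)(\wh\Lambda(b)\otimes\Lambda(y)),\qquad x,y\in\cT,\quad b\in\fm_{\wh\varphi}, \]
  span a core for $S_{\wt\varphi_N}$, and $S_{\wt\varphi_N}\zeta=\Delta(y^*)(\wh\Lambda(b^*)\otimes\Lambda(x^*))$.

  Let $Z=\wh\nabla\otimes\nabla$. By \eqref{eq:comm} for $N$ we have $Z^{it}\Delta(x)Z^{-it}=\Delta(\sigma_t(x))$. So the span of these vectors is invariant under $Z^{it}$, and
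  \[ Z^{1/2}\zeta=\Delta(\sigma_{-i/2}(x))\big(\wh\nabla^{1/2}\wh\Lambda(b)\otimes\nabla^{1/2}\Lambda(y)\big). \]
  That span is therefore a core for $Z^{1/2}$ too. Using \eqref{eq:U} for the second equality,
  \[ (\wh J\otimes J)UZ^{1/2}\zeta=\big(1\otimes J\sigma_{-i/2}(x)J\big)U^*\big(\wh\Lambda(b^*)\otimes\Lambda(y^*)\big)=S_{\wt\varphi_N}\zeta . \]
  By uniqueness of the polar decomposition, $Z$ is the modular operator of $\wt\varphi_N$. The claim follows.
\end{proof}

The third ingredient is a local form of $M\cap\wh M'=\bC$.

\begin{lemma}\label{le:scalar}
  Let $q\in M$ be a nonzero projection. If $v\in M$ satisfies $v^*av=qaq$ for all $a\in\wh M$, then $v=\lambda q$ with $|\lambda|=1$.
\end{lemma}
\begin{proof}
  Let $z$ be the projection onto the closed span of $\wh Mq\cH$. By hypothesis, $C(aq\zeta)=av\zeta$ defines a partial isometry $C\in\wh M'$ with initial projection $z$ and $Cq=v$. Since $1\otimes C$ commutes with $W$, we get $\Delta(v)=(1\otimes C)\Delta(q)$. So $Cb\in M$ for every slice $b=(\mu\otimes\id)\Delta(q)\in M$.

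  A vector $\zeta$ is orthogonal to the ranges of all such $b$ exactly when $(1\otimes q)W(\xi\otimes\zeta)=0$ for all $\xi$. This means $q\wh M\zeta=0$, i.e.\ $z\zeta=0$. Hence those ranges span a dense subspace of $z\cH$, and in particular $z\in M$.

  For $x'\in M'$ we have $Cx'b=Cbx'=x'Cb$. So $[C,x']$ vanishes on $z\cH$. It also vanishes on $(1-z)\cH$, since $x'$ commutes with $z$ and $C(1-z)=0$. Thus $C\in M\cap\wh M'=\bC$.
\end{proof}

For $\kappa>0$, call a normal state $\omega$ on $M$ {\it $\kappa$-slow} if
\[ e^{-\kappa|s|}\omega\le\omega\circ\tau_s\le e^{\kappa|s|}\omega\qquad(s\in\bR). \]
For any normal state $\omega_0$, the state $\frac\kappa2\int e^{-\kappa|s|}\,\omega_0\circ\tau_s\,ds$ is $\kappa$-slow, and its support dominates that of $\omega_0$. Averages of $\kappa$-slow states are $\kappa$-slow. So for fixed $\kappa$ and $N\in\Quot(\bG)$, the supports of the restrictions $\omega|_N$ of $\kappa$-slow states are $\tau$-invariant and form a directed family increasing to $1$.

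\begin{proposition}\label{pr:key}
  Let $N_j\to N$ in $\Quot(\bG)$, and suppose that $t_j\to t$ and $t_j\log\nu_j\to\ell$ in $\bR$. Let $\omega$ be a $\kappa$-slow state, and put
  \[ u_j=(D\omega|_{N_j}:D\varphi_j)_{t_j},\qquad u=(D\omega|_N:D\varphi_N)_t,\qquad q=u^*u,\qquad v_j=u_j^*u . \]
  \begin{enumerate}[(a)]
  \item If $X_j\in\wt N_j$ are approximants of $X\in\wt N$, then $v_j^*\,\wt\sigma^{N_j}_{t_j}(X_j)\,v_j\to q\,\wt\sigma^N_t(X)\,q$ weakly.
  \item Every subnet of $(v_j)$ has a further subnet converging strongly to $\lambda q$ for some scalar $\lambda$ with $|\lambda|=1$.
  \item $|\ell-t\log\nu_N|\le2\kappa|t|$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (a) First, $\wt N_j\to\wt N$. Indeed, $\liminf\wt N_j$ is a von Neumann algebra containing $N$ and $\wh M$. If $Y$ is a weak cluster point of a bounded net $Y_j\in\wt N_j$, then all left slices of $V(Y\otimes1)V^*$ lie in $N$, so $Y\in\wt N$ by (C1).

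  We apply Lemma~\ref{le:mart} to $B=\wt M$ and $\Phi=\omega\circ T$. By (C2), $\Phi$ is semifinite on $\wt N$, and its support there is the support $p$ of $\omega|_N$. Let $\theta$ be a completion of $\omega|_N$. Then $\Phi\le\wt\theta$ on $\wt N$, with equality on $p\wt Np$. By (C4), $p$ lies in the centralizer of $\wt\theta$, and the modular group of $\Phi|_{\wt N}$ is given by
  \[ \rho_t(pXp)=p\,\sigma^{\wt\theta}_t(X)\,p=u\,\wt\sigma^N_t(X)\,u^* . \]
  The same holds for each $N_j$.

  Let $\cD$ be the span of the products $ax$ with $a\in\fn_{\wh\varphi}$ and $x\in Np$. Every $z\in\fn_\Phi\cap\wt Np$ lies in $\fn_{\wt\theta}$, so it can be approximated by elements $z_k$ of the core in (C3). Then $z_kp\in\cD$ tends $\sigma$-strongly$^*$ to $z$, and
  \[ \|\Lambda(z_kp-z)\|^2=\Phi\big((z_k-z)^*(z_k-z)\big)\le\wt\theta\big((z_k-z)^*(z_k-z)\big)\to0 . \]
  So $\cD$ is a core. If $x_j\in N_j$ are approximants of $x\in Np$, then by (C2)
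  \[ \|\Lambda(ax_j-ax)\|^2=\wh\varphi(a^*a)\,\omega\big((x_j-x)^*(x_j-x)\big)\to0 . \]
  Lemma~\ref{le:mart} therefore applies, and gives
  \[ p\,u_j\,\wt\sigma^{N_j}_{t_j}(X_j)\,u_j^*\,p\to u\,\wt\sigma^N_t(X)\,u^* . \]
  Multiplying by $u^*$ on the left and by $u$ on the right proves (a).

  (b) Take $X_j=\wh\sigma_{-t_j}(a)$ in (a). By Lemma~\ref{le:dual},
  \begin{equation}\label{eq:asym}
    v_j^*av_j\to qaq\quad\text{weakly}\qquad(a\in\wh M).
  \end{equation}
  Next, $\varphi_j\circ\tau_{-s}=\nu_j^s\varphi_j$ by \eqref{eq:delta}, so
  \[ \tau_s(u_j)=\nu_j^{-ist_j}\,(D\omega\tau_{-s}|_{N_j}:D\omega|_{N_j})_{t_j}\,u_j . \]
  Lemma~\ref{le:araki} gives $\|\tau_s(u_j)-\nu_j^{-ist_j}u_j\|\le\kappa|st_j|$, and similarly for $u$. Hence
  \begin{equation}\label{eq:eig}
    \big\|\tau_s(v_j)-e^{is(t_j\log\nu_j-t\log\nu_N)}v_j\big\|\le\kappa|s|\,(|t_j|+|t|).
  \end{equation}
  In particular, a tail of $(v_j)$ is equicontinuous.

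  Pass to a subnet with $v_j\to v$ weakly. We have
  \[ \ip{\xi'\otimes\eta'}{\Delta(v_j^*)(\xi\otimes v_j\eta)}=\ip{(\omega_{\xi,\xi'}\otimes\id)(\Delta(v_j))\,\eta'}{v_j\eta}. \]
  On the right, the first vector converges in norm by Lemma~\ref{le:smooth}, and the second converges weakly. So $\Delta(v_j^*)(1\otimes v_j)\to\Delta(v^*)(1\otimes v)$ weakly. Multiplying on the left by $W$ turns this into
  \[ (1\otimes v_j^*)W(1\otimes v_j)\to(1\otimes v^*)W(1\otimes v). \]
  Comparing with \eqref{eq:asym}, we get $v^*av=qaq$ for all slices $a=(\mu\otimes\id)(W)$, and then for all $a\in\wh M$ by density. By Lemma~\ref{le:scalar}, $v=\lambda q$ with $|\lambda|=1$. The convergence is strong, because \eqref{eq:asym} for $a=1$ gives $\|v_j\zeta\|\to\|q\zeta\|=\|v\zeta\|$.

  (c) The projection $q=\sigma^N_t(p)$ is nonzero and $\tau$-invariant. Passing to the limit in \eqref{eq:eig} along a subnet as in (b), we get
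  \[ |1-e^{is(\ell-t\log\nu_N)}|\le2\kappa|st|\qquad(s\in\bR). \]
  Divide by $|s|$ and let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cont}]
  (1) We may assume that $\log\nu_j$ converges in $[-\infty,\infty]$. If the limit were infinite, Proposition~\ref{pr:key}(c) with $t_j=1/\log\nu_j$, $t=0$ and $\ell=1$ would give $1\le0$. So the limit is finite. Now take $t_j=t=1$ in (c) and let $\kappa\to0$.

  By (1), Proposition~\ref{pr:key} applies to every convergent net $t_j\to t$. For the rest of the proof fix $\kappa=1$. As $\omega$ varies over the $1$-slow states, the projections $q=\sigma^N_t(p)$ form a directed family increasing to $1$.

  (2) Let $y$ be a weak cluster point of $\sigma^j_{t_j}(x_j)$. By (C4) and parts (a) and (b) of the proposition, $qyq=q\sigma^N_t(x)q$ for all these $q$. So $y=\sigma^N_t(x)$, which proves weak convergence. Applying this also to $x_j^*x_j$ and $x_jx_j^*$ gives strong$^*$ convergence.

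  (3) We may assume that $\delta_j^{it_j}\to g$ weakly. The opposite quantum group has the same quotients and the same slow states, and its left Haar weights are the $\psi_N$. So Proposition~\ref{pr:key}(b) also applies to
  \[ u_j'=(D\omega|_{N_j}:D\psi_j)_{t_j}=\nu_j^{-it_j^2/2}\,u_j\delta_j^{-it_j},\qquad u'=(D\omega|_N:D\psi_N)_t=\nu_N^{-it^2/2}\,u\,\delta_N^{-it}. \]
  Along a subnet we thus have both $v_j\to\lambda q$ and
  \[ u_j'^*u'=\nu_j^{it_j^2/2}\nu_N^{-it^2/2}\;\delta_j^{it_j}v_j\delta_N^{-it}\to\lambda'\,\delta_N^{it}q\delta_N^{-it} \]
  strongly, with $|\lambda|=|\lambda'|=1$. It follows that $gq=c\,\delta_N^{it}q$ for a scalar $c$ of modulus $1$. Since the projections $q$ are directed, $c$ does not depend on $q$. So $g=c\,\delta_N^{it}$.

  For all $\mu,\mu'\in M_*$ we have $(\mu\otimes\mu')\Delta(\delta_j^{it_j})=\mu(\delta_j^{it_j})\mu'(\delta_j^{it_j})$. In the limit, $\Delta(g)=g\otimes g$. Hence $c^2=c$, and $c=1$. Finally, unitaries that converge weakly to a unitary converge strongly$^*$.
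\end{proof}

\section{Relative modular elements and central series}\label{se:rel}

We now return to the setting of \cite{chi}. In the next theorem the new information is continuity and closedness. The commutation in (1) is a standard computation with group-like unitaries (cf.\ \cite{kn}), and the cocycle formula in (3) is obtained as in \cite[Theorem 2.14]{chi}.

\begin{theorem}\label{th:rel}
  \begin{enumerate}[(1)]
  \item For every $N\in\Quot(\bG)$ the operators $\delta_{\bG}$ and $\delta_N$ commute strongly. So $\delta_{\bG:N}:=\delta_{\bG}\delta_N^{-1}$ is a strictly positive group-like element affiliated with $M$. For $N=L^\infty(\bG/\bH)$ it is $\delta_{\bG\triangleright\bH}$.
  \item The maps $(N,t)\mapsto\delta_{\bG:N}^{it}$ and $(\bH,t)\mapsto\delta_{\bG\triangleright\bH}^{it}$ are strongly$^*$ continuous, on $\Quot(\bG)\times\bR$ and $\Nor(\bG)\times\bR$ respectively.
  \item The quotients $N$ with $\sigma^N_t=\sigma_t|_N$ for all $t$ form a closed set, which contains every $L^\infty(\bG/\bH)$. For such $N$ there are unique n.s.f.\ operator-valued weights $\cT_l,\cT_r$ from $M$ to $N$ with $\varphi=\varphi_N\circ\cT_l$ and $\psi=\psi_N\circ\cT_r$. They satisfy
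    \begin{equation}\label{eq:rn}
      (D\cT_r:D\cT_l)_t=(\nu_{\bG}/\nu_N)^{it^2/2}\,\delta_{\bG:N}^{it}.
    \end{equation}
    We have $\cT_l=\cT_r$ if and only if $\delta_{\bG:N}=1$, and in that case $\nu_{\bG}=\nu_N$.
  \item The subgroups on which $\bG$ acts measure-preservingly form a closed subset of $\Nor(\bG)$. Each of them is contained in a maximal one.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (1) The unitary $g=\delta_N^{is}$ is group-like and fixed by $\tau$. By \eqref{eq:comm},
  \[ \Delta(g^*\sigma_t(g))=1\otimes g^*\sigma_t(g),\qquad\Delta(g^*\sigma'_t(g))=g^*\sigma'_t(g)\otimes1 . \]
  So $\sigma_t(g)=c_tg$ and $\sigma'_t(g)=c'_tg$ for scalars $c_t,c_t'$. The last identity in \eqref{eq:comm} gives $c_tc'_{-t}=1$, that is, $c_t=c'_t$. Since $\sigma'_t=\Ad\delta_{\bG}^{it}\circ\sigma_t$, the unitary $g$ commutes with $\delta_{\bG}^{it}$. The final claim is \cite[Theorem 2.14]{chi}.

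  (2) Combine Theorem~\ref{th:cont}(3) with Proposition~\ref{pr:nor}.

  (3) The set is closed by Theorem~\ref{th:cont}(2). By \cite[I, Theorem 4.7 and II, Theorem 5.1]{haag}, the condition on $N$ is equivalent to the existence of $\cT_l$, which is then unique. Conjugating by $R$ gives the same for $\cT_r$. For $N=L^\infty(\bG/\bH)$ these are the operator-valued weights of \cite[Lemma 2.7]{chi}.

  The chain rule gives $(D\psi:D\varphi)_t=(D\cT_r:D\cT_l)_t\,(D\psi_N:D\varphi_N)_t$, which is \eqref{eq:rn} in view of \eqref{eq:delta}. If $\cT_l=\cT_r$, then the group-like unitaries $\delta_{\bG:N}^{it}$ are scalars, and hence equal to $1$. Conversely, if $\delta_{\bG}=\delta_N$, then the second identity in \eqref{eq:delta} gives $\nu_{\bG}=\nu_N$. The cocycle \eqref{eq:rn} is then trivial, so $\cT_l=\cT_r$.

  (4) Closedness follows from (2). Increasing nets converge, so Zorn's lemma applies.
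\end{proof}

\begin{definition}
  A {\it series} of quotients is a totally ordered subset $\cC\subseteq\Quot(\bG)$ that contains the intersection of each nonempty subfamily, and also the von Neumann algebra which that subfamily generates. It is {\it scattered} if it has no subset order-isomorphic to $\bQ$.

  A {\it jump} is a pair $N\subsetneq N'$ in $\cC$ with no member of $\cC$ strictly between them. The jump {\it has kernel $\bL$} if $N'=L^\infty(\bK)$ and $N=L^\infty(\bK/\bL)$ for a closed normal quantum subgroup $\bL\trianglelefteq\bK$.
\end{definition}

Well-ordered series are scattered, whether they ascend or descend.

\begin{theorem}\label{th:series}
  Let $\cC$ be a scattered series of quotients of $\bG$. Suppose that every jump has a kernel $\bL\trianglelefteq\bK$ which is central, or compact, or more generally acted on measure-preservingly by $\bK$. Then all members of $\cC$ have the same modular element and the same scaling constant.
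\end{theorem}
\begin{proof}
  The action of $\bK$ on a central $\bL$ is measure-preserving by \cite[Theorem 2.1]{chi}. For compact $\bL$, the maps $\cT_l$ and $\cT_r$ average the right and left translation actions against the Haar state of $\bL$. They are commuting idempotents with the same range, so they are equal. In all cases, Theorem~\ref{th:rel}(3) for $\bK$ shows that $F(N)=(\delta_N,\nu_N)$ takes the same value at the two ends of each jump.

  Call two members of $\cC$ equivalent if $F$ is constant on the closed interval they bound. The equivalence classes are intervals. Monotone nets converge, so by Theorem~\ref{th:cont} each class contains its supremum and its infimum. Two classes cannot be adjacent, since the top of the lower one and the bottom of the upper one would form a jump. So the classes are densely ordered. If there were more than one, choosing representatives would produce a copy of $\bQ$ in $\cC$.
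\end{proof}

We do not know whether the scatteredness assumption can be dropped.

\begin{definition}
  A subgroup $\bH\in\Nor(\bG)$ is {\it hypercentral} in $\bG$ if there is an increasing family $(\bH_\alpha)_{\alpha\le\gamma}$ in $\Nor(\bG)$, indexed by ordinals, such that
  \begin{itemize}
  \item $\bH_0$ is trivial and $\bH_\gamma=\bH$;
  \item $\bG/\bH_{\alpha+1}$ is the quotient of $\bG/\bH_\alpha$ by a central closed quantum subgroup;
  \item for limit ordinals $\beta$, the algebra $L^\infty(\wh\bH_\beta)$ is generated by the $L^\infty(\wh\bH_\alpha)$ with $\alpha<\beta$.
  \end{itemize}
  We call $\bG$ hypercentral if it is hypercentral in itself.
\end{definition}

The case $\gamma=1$ of the next result is \cite[Theorem 2.1]{chi}.

\begin{corollary}\label{cor:hyper}
  If $\bH$ is hypercentral in $\bG$, then $\delta_{\bG}=\delta_{\bG/\bH}$ and $\nu_{\bG}=\nu_{\bG/\bH}$. Consequently $\bG$ acts measure-preservingly on $\bH$, the subgroup $\bH$ is unimodular, and $\bG$ is unimodular if and only if $\bG/\bH$ is.
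\end{corollary}
\begin{proof}
  At a limit ordinal $\beta$ we have
  \[ L^\infty(\bG/\bH_\beta)=M\cap L^\infty(\wh\bH_\beta)'=\bigcap_{\alpha<\beta}L^\infty(\bG/\bH_\alpha). \]
  So the algebras $L^\infty(\bG/\bH_\alpha)$ form a scattered series whose jumps have central kernels, and Theorem~\ref{th:series} applies. The unimodularity of $\bH$ then follows from \cite[Proposition 2.17]{chi}.
\end{proof}

Working with arbitrary quotients has the advantage that the terms of a series need not have kernels in $\bG$ itself. For instance, let $Z(\bK)$ denote the center of $\bK$ \cite{kss}, and define
\[ \bG_0=\bG,\qquad\bG_{\alpha+1}=\bG_\alpha/Z(\bG_\alpha),\qquad L^\infty(\bG_\beta)=\bigcap_{\alpha<\beta}L^\infty(\bG_\alpha)\quad(\beta\text{ a limit ordinal}). \]

\begin{corollary}
  All the $\bG_\alpha$ have the same modular element and the same scaling constant as $\bG$. In particular, $\bG$ is unimodular if some $\bG_\alpha$ is trivial.

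  Likewise, $\bG$ is unimodular if it is hypocentral, in the sense that some well-ordered ascending series from $\bC$ to $M$ has a central kernel at every jump.
\end{corollary}
\begin{proof}
  Apply Theorem~\ref{th:series} to the series $(L^\infty(\bG_\alpha))_\alpha$ in the first case, and to the given series in the second.
\end{proof}

\end{document}
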